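\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\upr}{{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathcal W}

\title{Two Pseudopowers at One Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Shelah's pseudopower $\pp_\tau(\mu)$ can depend on $\tau$.
Let $\sigma<\theta$ be regular cardinals. Starting with strong cardinals,
we obtain a model with a cardinal $\mu$ of cofinality $\sigma$ such that:\\
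(1) $\pp_\tau(\mu)=\mu^\tau=\mu^{+\theta}$ whenever $\sigma\le\tau<\theta$;\\
(2) $\pp_\theta(\mu)=\mu^\theta=\mu^{+\theta+1}$.\\
In particular, $\pp(\mu)<\pp_{\aleph_1}(\mu)$ is consistent, and the
cofinality of $\pp(\mu)$ can be smaller than $\mu$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\mu$ be singular and $\cf\mu\le\tau<\mu$. The pseudopower
$\pp_\tau(\mu)$ is the supremum of the cofinalities of the ultraproducts
$\prod\mathfrak a/U$, where $\mathfrak a$ is a set of at most $\tau$ regular
cardinals cofinal in $\mu$ and the ultrafilter $U$ contains no bounded set.
One writes $\pp(\mu)$ for $\pp_{\cf\mu}(\mu)$. Clearly
$$\pp(\mu)\le\pp_\tau(\mu)\le\mu^\tau .$$
The question whether the first inequality can be strict goes back to Shelah
[Sh]. See Eisworth [Ei] for what ZFC says about the dependence of
pseudopowers on their parameters. The closest consistency results are those
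of Gitik [Gi2], who obtained infinitely many singular cardinals of
uncountable cofinality with overlapping pseudopowers, and showed that the
completeness of the ideals used can affect the value. To our knowledge, no
model of $\pp(\mu)<\pp_\tau(\mu)$ has been known.

We prove the following.

\begin{theorem}
Assume GCH. Let $\sigma<\theta$ be infinite regular cardinals, and suppose
that there is an increasing sequence of strong cardinals above $\theta$ of
order type $\theta\cdot\sigma$. Then there is a generic extension with no new
subsets of $\theta$ in which some $\mu>\theta$ of cofinality $\sigma$ satisfies
$$\pp_\tau(\mu)=\mu^\tau=\mu^{+\theta}\quad(\sigma\le\tau<\theta),
\qquad \pp_\theta(\mu)=\mu^\theta=\mu^{+\theta+1}.$$
\end{theorem}

The first case deserves a separate statement.

\begin{theorem}
Relative to GCH and a sequence of strong cardinals of order type
$\omega_1\cdot\omega$, it is consistent that some $\mu$ of countable
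cofinality satisfies
$$\pp(\mu)<\pp_{\aleph_1}(\mu),\qquad \cf(\pp(\mu))=\aleph_1<\mu,\qquad
\mu^{\aleph_0}<\cf([\mu]^{<\mu},\subseteq).$$
\end{theorem}

We use the method of constructing generic sets over iterated ultrapowers. It
comes from Bukovsk\'y and Dehornoy, and was developed for extenders by
Merimovich [Me] and Hayut [Ha]. Ben-Neria, Hayut and Unger [BHU] applied it to
the forcing with overlapping extenders of [Gi1]. There it has two parts.
\begin{enumerate}
\item Extenders are applied in the order of their critical points. Altered
Cohen functions provide left inverses for the embeddings, and these are added
to the limit model.
\item Any finitely many steps of the iteration can be made first. This holds
because the extenders increase in the Mitchell order.
\end{enumerate}

We keep (1), but (2) needs a new construction. In order to stop $\pp(\mu)$ at
$\mu^{+\theta}$, we give the extenders different lengths, all below
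$\mu^{+\theta}$, and cofinal in it along every final segment of the iteration.
So a long extender has to belong to the ultrapowers by infinitely many shorter
ones with larger critical points. We choose the extenders by induction on
their lengths. Each is taken from a Prikry type extension of the iterate by
the shorter ones above it, using the indestructibility theorem of Gitik and
Shelah [Gi-Sh].

Section 1 gives a criterion for genericity which spares us from describing any
of the Prikry type forcings explicitly. Sections 2 and 3 deal with the
iteration and the left inverses. The extenders are chosen in Section 4, and the
theorems are proved in Section 5.

Stronger conditions are smaller, and forcing orders may be preorders. A forcing
$\langle P,\le,\le^*\rangle$ is of \emph{Prikry type} if
${\le^*}\subseteq{\le}$ and every statement is decided by a $\le^*$-extension
of any given condition. It is \emph{$\kappa^+$-weakly closed} if
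$\le^*$-decreasing sequences of length at most $\kappa$ have $\le^*$-lower
bounds. Inner models are transitive class models of ZFC.

\section{Recognizing generic sets}

In this section $\langle M_F,k_{F,G}\rangle$ is a directed system of inner
models and elementary embeddings, indexed by the finite subsets of some set. We
assume that its direct limit $M$ is transitive, and denote the limit maps by
$k_F$. Let $A$ be a set of ordinals.

\begin{definition}
A \emph{witness} is a triple $w=\langle Q,\dot E,\dot A\rangle$ such that the
poset $Q$ forces that $\dot A$ is a set of ordinals and that $\dot E$ is an
extender over the ground model with a well-founded ultrapower. Long extenders
and trivial ones are allowed. Let $j_{\dot E}$ name the ultrapower map.

A witness $w$ of $M_F$ is \emph{correct} if, for some $M_F$-generic
$K\subseteq Q$, the interpretations of $j_{\dot E}$ and $\dot A$ are $k_F$ and
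$A$.
\end{definition}

The next lemma is in the spirit of Bukovsk\'y's theorem [Bu], which is used for
a similar purpose in [Ha].

\begin{lemma}\label{generic}
Let $\WW\in M_\emptyset$ be a set of witnesses such that
$k_{\emptyset,F}(\WW)$ contains a correct witness for every $F$. Then there is
a least inner model $M[A]$ including $M$ and containing $A$. It is a generic
extension of $M$ by $k_\emptyset(\BB)$, where $\BB$ is a complete Boolean
algebra of $M_\emptyset$. Moreover, the following hold in $M_\emptyset$.
\begin{itemize}
\item[{\rm(a)}] If $\chi$ is regular, $|\WW|<\chi$, and the posets of all the
witnesses in $\WW$ are $\chi$-c.c., then $\BB$ is $\chi$-c.c.
\item[{\rm(b)}] If these posets are $\kappa^+$-closed and force that
$j_{\dot E}$ fixes all ordinals $\le\kappa$, then $\BB$ is equivalent to a
$\kappa^+$-weakly closed forcing of Prikry type.
\end{itemize}
\end{lemma}

\begin{proof}
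Work in $M_\emptyset$. A \emph{sentence} is built from the atoms
``$\xi\in\dot A$'', for ordinals $\xi$, by negations and by conjunctions and
disjunctions of arbitrary sets of sentences. Whether a sentence is true of a
given set of ordinals is absolute. A \emph{pair} is $x=(w,q)$, where $w\in\WW$
and $q$ is a condition in the poset of $w$. Pairs are extended by extending
$q$. Say that $x$ \emph{forces} $\varphi$ if $q$ forces that
$j_{\dot E}(\varphi)$ is true of $\dot A$.

Define by induction on $\alpha$:
\begin{itemize}
\item a pair is \emph{$\alpha$-bad} if it forces $\bigvee\Gamma$ for some set
$\Gamma$ of sentences, each of which is $\beta$-null for some $\beta<\alpha$;
\item a sentence is \emph{$\alpha$-null} if every pair which forces it has an
$\alpha$-bad extension.
\end{itemize}
\emph{Bad} and \emph{null} mean $\alpha$-bad and $\alpha$-null for some
$\alpha$. The disjunction of any set of null sentences is null, since every
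pair forcing it is bad. Also, $\varphi$ is null if every pair forcing $\varphi$
forces a given null sentence. Identify two sentences when their symmetric
difference is null. Sentences forced by the same pairs are identified, so the
classes form a set $\BB$. It is a complete Boolean algebra whose suprema are
given by disjunctions.

The same definitions apply in $M_F$ and in $M$, to the images of $\WW$. We
claim that no null sentence of $M$ is true of $A$. Otherwise take a true
$\alpha$-null $\varphi\in M$ with $\alpha$ least. Write
$\varphi=k_F(\varphi')$ and $\alpha=k_F(\alpha')$. Let
$w\in k_{\emptyset,F}(\WW)$ be correct, as shown by $K$. For some $q\in K$ the
pair $(w,q)$ forces $\varphi'$. The $\alpha'$-bad pairs are dense below it, so
$(w,q')$ is $\alpha'$-bad for some $q'\in K$. If $\Gamma$ shows this, then a
member of $k_F(\Gamma)$ is true of $A$. It is $\beta$-null for some
$\beta<\alpha$, a contradiction.

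Hence the classes of the sentences of $M$ true of $A$ form an ultrafilter
$\mathcal G$ on $k_\emptyset(\BB)$. If $\Gamma\in M$ represents a maximal
antichain, then $\neg\bigvee\Gamma$ is null, and so false. Thus $\mathcal G$ is
generic. The set $A$ is read off from the atoms in $\mathcal G$. Conversely,
$\mathcal G$ is computed from $A$ and a set of representatives in $M$. So
$M[\mathcal G]$ is the required least model.

Call a pair \emph{good} if it has no bad extension. A sentence is non-null iff
some good pair forces it. Extensions of good pairs are good, and good pairs
force the negations of all null sentences. So it makes sense to say that a good
pair forces $b\in\BB$, and compatible good pairs force compatible elements.
This gives (a).

For (b), let $P$ consist of all $(x,b)$ such that $x$ is good and forces $b$.
Put $(x',b')\le(x,b)$ if $b'\le b$, and $(x',b')\le^*(x,b)$ if in addition $x'$
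extends $x$. Then $\langle P,\le\rangle$ is equivalent to $\BB$. Given $(x,b)$
and $b'\in\BB$, some extension of $x$ forces $b'$ or its complement. So $P$ is
of Prikry type. Finally, a pair which forces each of $\kappa$ many sentences
forces their conjunction, because $j_{\dot E}$ fixes the ordinals $\le\kappa$.
This and the closure of the posets give weak closure.
\end{proof}

\section{Iterating the extenders}

Let $\Omega=\theta\cdot\sigma$, let $\langle\kappa_c\mid c<\Omega\rangle$ be
the given strong cardinals, and let $\mu$ be their supremum. The cardinal of
Theorem 1 will be an image of this $\mu$. Note that
$\sup_{b<c}\kappa_b<\kappa_c$.

\begin{lemma}\label{prep}
There is a generic extension with no new subsets of $\theta$ in which
\begin{itemize}
\item[{\rm(a)}] each $\kappa_c$ is strong in every extension by a
$\kappa_c^+$-weakly closed forcing of Prikry type;
\item[{\rm(b)}] $2^\chi=\chi^+$ whenever $\mu\le\chi\le\mu^{+\theta}$.
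\end{itemize}
\end{lemma}

\begin{proof}
Gitik and Shelah [Gi-Sh] obtain (a) for one strong cardinal $\kappa$ by an
Easton iteration of Prikry type forcings of size $\kappa$. Their iteration is
itself of Prikry type. By starting it above a given $\delta<\kappa$, above
which GCH holds, we make it $\delta^+$-weakly closed.

Take the Magidor iteration (see [Gi3]) of these preparations for the
$\kappa_c$, starting the $c$-th one above $\theta$ and the size of the
preceding forcing. That size is below $\kappa_c$. The part of the iteration
after stage $c$ is a $\kappa_c^+$-weakly closed forcing of Prikry type. Such
forcings are closed under two-step iteration, so (a) holds at the end.

Now iterate with full support for $\theta+1$ steps, adding at step $\alpha$ a
Cohen subset of the current $\mu^{+\alpha+1}$. This gives (b). The iteration is
$\mu^+$-closed, so it preserves (a).
\end{proof}

From now on $V$ is this extension. Fix a bijection $\rk:\Omega\to\theta$, and
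write $b\lhd c$ for $\rk(b)<\rk(c)$. Set
$$\rho_c^-=\mu^{+\rk(c)+1},\qquad \rho_c=\mu^{+\rk(c)+2},\qquad
\rho=\mu^{+\theta},\qquad D_c=\{d>c\mid d\lhd c\}.$$
Thus $(\rho_c^-)^\mu=\rho_c^-$, and $\rho_b\le\rho_c^-$ for $b\lhd c$. A subset
of $\Omega$ is \emph{above} $c$ if it is included in $(c,\Omega)$.

Let $P_c$ consist of the partial functions from $\rho_c$ to $\kappa_c$ of size
at most $\kappa_c$. Let $H=\langle H_c\mid c<\Omega\rangle$ be generic for the
full support product $\prod_cP_c$, with $H_c:\rho_c\to\kappa_c$. The product is
$\mu^{++}$-c.c., so every $\rho_c$ stays regular. We work in $V[H]$. Put
$$V^\alpha=V[H\upr[\alpha,\Omega)]\qquad(\alpha\le\Omega).$$
For $\alpha<\Omega$, this model has the same $\kappa_\alpha$-sequences of
ordinals as $V$.

Call an inner model \emph{$\kappa$-closed} if it contains all the
$\kappa$-sequences of ordinals that lie in $V$. A $\kappa_\alpha$-closed inner
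model of $V^\alpha$ is closed under $\kappa_\alpha$-sequences in $V^\alpha$. In
particular, a $\theta$-closed inner model is closed under $\theta$-sequences in
$V[H]$.

\begin{definition}
An extender $E_c\in V^{c+1}$ with critical point $\kappa_c$ is \emph{suitable}
if its ultrapower map $i_c$, taken on $V^{c+1}$, satisfies the following.
\begin{enumerate}
\item $i_c(V^{c+1})$ is transitive and $\kappa_c$-closed, and
$\rho_c<i_c(\kappa_c)$.
\item There is $p_c<i_c(\kappa_c)$ such that every element of $i_c(V^{c+1})$
has the form $i_c(f)(s)$, where $\dom f=\kappa_c\times\kappa_c$ and
$s\in\{p_c\}\times\rho_c$. We call such $s$ \emph{seeds} at $c$.
\end{enumerate}
\end{definition}

We regard $E_c$ as a subset of $\rho_c$, through a fixed enumeration of
$\mathcal P(\kappa_c\times\kappa_c)$ in $V$. For a class $N$ we write $i_c(N)$
for $\bigcup_\xi i_c(N\cap V[H]_\xi)$. If $N$ is a $\kappa_c$-closed inner
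model of $V^{c+1}$, then $i_c\upr N$ is the ultrapower map of $N$ by $E_c$, and
$i_c(N)$ is again $\kappa_c$-closed.

For the rest of this section and in the next one, suppose that a suitable $E_c$
is given for each coordinate $c$ at which an ultrapower is taken.

For $q\in P_c$, obtain $q^*$ from $i_c(q)$ by changing the value at $i_c(\xi)$
to $\xi$, for each $\xi\in\dom q$. By closure, $q^*\in i_c(P_c)$. The map
$q\mapsto q^*$ preserves inclusion. Put
$$H_c^*=\bigcup\{q^*\mid q\in P_c,\ q\subseteq H_c\}.$$
Then $H_c^*\in V^c$, and
\begin{equation}\label{inverse}
H_c^*(i_c(\xi))=\xi\qquad(\xi<\rho_c).
\end{equation}
The following is Woodin's surgery argument, as used in [Me] and [BHU].

\begin{lemma}\label{surgery}
$H_c^*$ is generic for $i_c(P_c)$ over $i_c(V^{c+1})$.
\end{lemma}

\begin{proof}
Work in $V^{c+1}$. Since $P_c$ is $\kappa_c^+$-closed, every dense open set in
the ultrapower includes $i_c(\mathcal D)$ for some dense open
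$\mathcal D\subseteq P_c$. Call $q$ \emph{safe} if every condition obtained
from $q$ by changing fewer than $\kappa_c$ values is in $\mathcal D$.

A condition has only $\kappa_c$ such changes. Treating them one at a time, we
can extend it so that each of these changes, applied to the extension, gives a
member of $\mathcal D$. Repeat this $\kappa_c$ times and take the union. The
result is safe. So there is a safe $q\subseteq H_c$, and by elementarity
$q^*\in i_c(\mathcal D)$.
\end{proof}

For $F=\{c_1<\dots<c_n\}$ let $i_F=i_{c_1}\circ\dots\circ i_{c_n}$ and
$M_F=i_F(V)$. The map $i_F$ is defined on $V^\alpha$ whenever
$F\subseteq\alpha$. The model $M_F$ is $\kappa_{c_1}$-closed, and so
$\theta$-closed. Set
$$H^F_b=\begin{cases}i_{F\cap b}(H_b)&\text{if }b\notin F,\\
i_{F\cap b}(H^*_b)&\text{if }b\in F,\end{cases}
\qquad \PP^F=\prod_{b<\Omega}i_{F\cap(b+1)}(P_b).$$
For $b\notin F$ let $E_b^F=i_{F\cap b}(E_b)$.

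\begin{lemma}\label{finite}
\begin{itemize}
\item[{\rm(a)}] $H^F$ is generic for $\PP^F$ over $M_F$, and $\PP^F$ is
$i_F(\mu^{++})$-c.c.\ in $M_F$.
\item[{\rm(b)}] If $F\subseteq\alpha<\Omega$, then
$M_F[H^F\upr[\alpha,\Omega)]=i_F(V^\alpha)$, and $\PP^F\upr\alpha$ is
$i_F(\kappa_\alpha)$-c.c.\ in this model.
\item[{\rm(c)}] If $F$ is above $c$, then $\PP^F\upr(c,\Omega)$ is
$\kappa_c^+$-closed in $M_F$.
\end{itemize}
\end{lemma}

\begin{proof}
In $M_F$, the $b$-th factor consists of the partial functions of size at most
$i_F(\kappa_b)$ from some ordinal into $i_F(\kappa_b)$. This gives (c) and, by
the $\Delta$-system lemma, the chain conditions. The equality in (b) holds by
elementarity.

We prove genericity by induction on $|F|$. Let $c=\min F$. Applying $i_c$ to
the statement for $F\setminus\{c\}$ shows that $H^F\upr(c,\Omega)$ is generic
over $M_F$. The resulting extension is included in $i_c(V^{c+1})$, so $H_c^*$
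is generic over it by Lemma \ref{surgery}. The next extension is included in
$V^c$, so $H^F\upr c=H\upr c$ is generic over it.
\end{proof}

We now recall the usual direct limits; compare [BHU, Section 3]. Let
$F\subseteq\alpha$. Every element of $i_F(V^\alpha)$ has the form
\begin{equation}\label{rep}
i_F(f)\bigl(\langle i_{F\cap c}(s_c)\mid c\in F\rangle\bigr),
\end{equation}
where $f\in V^\alpha$ is defined on $\prod_{c\in F}(\kappa_c\times\kappa_c)$
and $s_c$ is a seed at $c$. This follows by induction on $|F|$, since for
$c=\min F$ the model $i_{F\setminus\{c\}}(V^\alpha)$ is closed under
$\kappa_c$-sequences in $V^{c+1}$. The tuple of seeds in (\ref{rep}) generates
the product of the ultrafilters generated by the $s_c$. As the completeness of
each of these exceeds the sizes of the preceding ones, every set in the product
includes a product of measure one sets.

For $F\subseteq G\subseteq\alpha$, replacing $i_F$ and $i_{F\cap c}$ in
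(\ref{rep}) by $i_G$ and $i_{G\cap c}$ defines an elementary embedding
$k_{F,G}$. These maps commute, and $k_{F,F\cup\{d\}}$ is the restriction of
$i_{F\cap d}(i_d)$. For any $X\subseteq\alpha$, let
$j_X:V^\alpha\to j_X(V^\alpha)$ be the direct limit over the finite subsets of
$X$. Let $M_X=j_X(V)$, and let $k_{X,Y}$ be the natural map for $X\subseteq Y$.
Elements of the limit are represented as in (\ref{rep}), with $j_X$ and
$j_{X\cap c}$.

The limit is well-founded. Indeed, countably many seeds at $c$ are all computed
from a single one, by closure. So a descending sequence can be represented
using one seed at each coordinate. Choosing at each coordinate a point in the
countably many relevant measure one sets would give a descending sequence in
$V^\alpha$.

If $X\subseteq X'\subseteq\beta$ and $Y\subseteq Y'\subseteq[\beta,\Omega)$,
then
\begin{equation}\label{comp}
j_{X\cup Y}=j_X\circ j_Y,\qquad
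k_{X\cup Y,X'\cup Y}\subseteq k_{X,X'},\qquad
k_{X\cup Y,X\cup Y'}=j_X(k_{Y,Y'}).
\end{equation}
Here $j_X$ and $k_{X,X'}$ are taken on $V^\beta$ and $j_X(V^\beta)$. For finite
sets these are the definitions. They pass to the limits because all the
embeddings fix $\Omega$ and its subsets.

\begin{lemma}\label{size}
The map $j_X$ is continuous at $\mu$ and at each $\rho_d$, and
$|j_X(\mu)|\le\rho$ in $V[H]$. If $b\lhd d$ for all $b\in X$, then
$j_X(\rho_d)=\rho_d$.
\end{lemma}

\begin{proof}
The cofinality of $\mu$ is below all the critical points, and the functions in
(\ref{rep}) have domains of size less than $\mu$. This gives continuity.
Counting the functions in $V$ and the seeds gives $|j_X(\mu)|\le\rho$. Under
the last assumption the same count gives $|j_X(\xi)|\le\rho_d^-$ for all
$\xi<\rho_d$.
\end{proof}

The following condition replaces the Mitchell order.

\begin{definition}
A set $D\subseteq\Omega$ is \emph{coherent} if for every $d\in D$ a suitable
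$E_d$ is given, $D_d\subseteq D$, and
\begin{equation}\label{coh}
E_d\in M_F[H^F\upr D_d]\quad\text{for every finite $F\subseteq D$ above $d$}.
\end{equation}
For a coherent $D$ and a finite $F\subseteq D$ we write $N_F=M_F[H^F\upr D]$.
\end{definition}

\begin{lemma}\label{internal}
Let $D$ be coherent and $F\subseteq D$ finite. The maps $k_{X,Y}:M_X\to M_Y$,
for $F\subseteq X\subseteq Y\subseteq D$, and the sequences $H^G\upr D$, for
finite $G$ with $F\subseteq G\subseteq D$, are uniformly definable in $N_F$. If
$D=\Omega$ and $Y\subseteq\alpha$, the same holds for
$k_{X,Y}:j_X(V^\alpha)\to j_Y(V^\alpha)$.
\end{lemma}

\begin{proof}
Let $d\in D\setminus F$ and $F'=F\cap(d,\Omega)$. The model
$M_{F'}[H^{F'}\upr(D\cap(d,\Omega))]$ is a $\kappa_d$-closed inner model of
$V^{d+1}$, and it contains $E_d$ by (\ref{coh}). So the restriction of $i_d$ to
it is its own ultrapower map by $E_d$.

Apply $i_{F\cap d}$. We find that $E_d^F$ belongs to
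$M_F[H^F\upr(D\cap(d,\Omega))]$, and that the ultrapower map of this model by
$E^F_d$ extends $k_{F,F\cup\{d\}}$. For $b>d$ it sends $H_b^F$ and $E_b^F$ to
$H_b^{F\cup\{d\}}$ and $E_b^{F\cup\{d\}}$. The function $H_d^{F\cup\{d\}}$ is
obtained from $H_d^F$ and this map by the recipe defining $H_d^*$. Nothing
changes below $d$.

By $\theta$-closure, $\langle E_d^F\mid d\in D\setminus F\rangle\in N_F$. Hence
$N_F$ can carry out every finite sequence of such steps and form the direct
limits. When $D=\Omega$ and $F\cup\{d\}\subseteq\alpha$, the model to which the
step is applied includes $i_F(V^\alpha)$. This gives the last assertion.
\end{proof}

Each of the limit maps above is an extender ultrapower map, since all the seeds
are pairs of ordinals below the image of $\mu$.

\section{Going back along the iteration}

Let $D$ be coherent. We construct left inverses for certain restrictions of the
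embeddings. Unlike the embeddings themselves, they will belong to every $N_F$.

Fix $d\in D$. For $\alpha\le\Omega$ put
$$X_\alpha=\{b\in D\mid b<\alpha\text{ or }b\lhd d\},\qquad
\lambda_\alpha=j_{X_\alpha}(\rho_d).$$
By (\ref{comp}) and Lemma \ref{size},
$\lambda_\alpha=j_{D\cap\alpha}(\rho_d)$. For $\alpha\le\beta$ let
$$e_{\alpha,\beta}=k_{X_\alpha,X_\beta}\upr\lambda_\alpha:
\lambda_\alpha\to\lambda_\beta .$$
These maps commute and preserve the order. For a limit $\beta$, every ordinal
below $\lambda_\beta$ is in the range of some $e_{\alpha,\beta}$ with
$\alpha<\beta$.

If $X_{\beta+1}=X_\beta$, let $t_\beta$ be the identity on $\lambda_\beta$.
Otherwise $\beta\in D$ and $\rho_\beta\ge\rho_d$. Let
$h_\beta=j_{D\cap\beta}(H_\beta^*)$. For $\xi<\lambda_{\beta+1}$ set
$t_\beta(\xi)=h_\beta(\xi)$ if this is below $\lambda_\beta$, and
$t_\beta(\xi)=0$ if not. By (\ref{comp}), $e_{\beta,\beta+1}$ is a restriction
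of $j_{D\cap\beta}(i_\beta)$. So by (\ref{inverse}), in both cases
$t_\beta\circ e_{\beta,\beta+1}$ is the identity.

Define $r_{\alpha,\beta}:\lambda_\beta\to\lambda_\alpha$ by induction on
$\beta\ge\alpha$, maintaining
\begin{equation}\label{retract}
r_{\alpha,\beta}\circ e_{\alpha',\beta}=r_{\alpha,\alpha'}
\qquad(\alpha\le\alpha'\le\beta).
\end{equation}
Let $r_{\alpha,\alpha}$ be the identity and
$r_{\alpha,\beta+1}=r_{\alpha,\beta}\circ t_\beta$. At a limit $\beta$, the
equations (\ref{retract}) for $\alpha'<\beta$ define $r_{\alpha,\beta}$
unambiguously. Any final segment of these $\alpha'$ suffices for this.

Write $r^d_\alpha=r_{\alpha,\Omega}$. It maps $j_D(\rho_d)$ to
$j_{D\cap\alpha}(\rho_d)$ and is a left inverse of $e_{\alpha,\Omega}$. Let
$R_D$ be a set of ordinals coding, by the G\"odel pairing, all the functions
$r^d_\alpha$ and all the ordinals $j_{D\cap d}(p_d)$, for $d\in D$ and
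$\alpha<\Omega$.

\begin{lemma}\label{tail}
$R_D\in N_F$ for every finite $F\subseteq D$.
\end{lemma}

\begin{proof}
By $\theta$-closure it is enough to show, for a fixed $d$, that $N_F$ contains
each $h_\beta$, and for each limit $\beta\le\Omega$ the maps $e_{\alpha,\beta}$
with $\alpha<\beta$ large enough. Then $N_F$ can repeat the induction.

Let $Y=F\cup(D\cap(\beta+1))$. If $G$ is finite and
$F\cup\{\beta\}\subseteq G\subseteq Y$, then $k_{G,Y}$ agrees with
$k_{G\cap\beta,D\cap\beta}$ on the ordinals, by (\ref{comp}). So $h_\beta$ is
the union, over such $G$, of the pointwise images of the graphs of $H_\beta^G$
under $k_{G,Y}$. By Lemma \ref{internal}, $h_\beta\in N_F$.

Now let $\beta$ be a limit and $F\cap\beta\subseteq\alpha<\beta$. By
(\ref{comp}), both $k_{X_\alpha,X_\beta}$ and
$k_{X_\alpha\cup F,X_\beta\cup F}$ agree on the ordinals with
$k_{X_\alpha\cap\beta,X_\beta\cap\beta}$. The second of them is definable in
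$N_F$. So $e_{\alpha,\beta}\in N_F$.
\end{proof}

\begin{lemma}\label{closure}
If $D$ is above $c$, then every inner model which includes $M_D$ and contains
$R_D$ is $\kappa_c$-closed.
\end{lemma}

\begin{proof}
Consider finite terms built by pairing and function application from constants
$x\in V$ and from symbols for $p_d$ and $r_d^d$, $d\in D$. Evaluate $x$ as
$j_D(x)$, the symbol for $p_d$ as $j_{D\cap d}(p_d)$, and the symbol for
$r^d_d$ as this function.

We show by induction on $\rk(d)$ that $j_{D\cap d}(a)$ is the value of a term
for each $a<\rho_d$. Regard $a$ as an ordinal of $M_{D_d}$, and let
$y=k_{D_d,D}(a)$. Then $y$ is obtained by applying some $j_D(f)$ to finitely
many $j_{D\cap b}(s_b)$ with $b\in D_d$. So it is the value of a term, by
induction. For this $d$ we have $X_d=(D\cap d)\cup D_d$, and (\ref{comp}) gives
$k_{D_d,X_d}(a)=j_{D\cap d}(a)$. Hence $y=e_{d,\Omega}(j_{D\cap d}(a))$, and
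$r^d_d(y)=j_{D\cap d}(a)$.

It follows that every element of $M_D$ is the value of a term. Let a
$\kappa_c$-sequence of ordinals in $V$ be given. The whole construction for $D$
is definable in $V^{c+1}$, so we can choose terms for its entries there. The
sequence of these terms lies in $V$. Since $j_D$ fixes all ordinals
$\le\kappa_c$, it maps this sequence to the sequence of the same terms with
each constant $x$ replaced by $j_D(x)$. This image is in $M_D$, and it can be
evaluated using $R_D$.
\end{proof}

\section{Getting a coherent sequence}

\begin{lemma}\label{exist}
The extenders $E_c$, $c<\Omega$, can be chosen so that $\Omega$ is coherent.
\end{lemma}

\begin{proof}
We use induction on $\rk(c)$. An increasing union of coherent sets is coherent.
So suppose that $B=\{b\mid b\lhd c\}$ is coherent. We choose $E_c$ so that
$B\cup\{c\}$ is coherent.

The set $D=D_c$ is coherent and above $c$. Below, $G$ ranges over the finite
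subsets of $D$, and $N_G=M_G[H^G\upr D]$. Each $N_G$ is a $\kappa_c$-closed
inner model of $V^{c+1}$.

\medskip\noindent
{\bf Step 1.} \emph{The sets which the new ultrapower must contain.}

In $V$, let $S$ be the set of all sequences, indexed by subsets of $\Omega$, of
partial functions from $\rho_c^-$ to $\rho_c^-$ of size at most $\kappa_c$.
Then $|S|=\rho_c^-$, and $S$ belongs to every $\kappa_c$-closed inner model of
$V^c$.

Fix $b\in B\cap c$ and a finite $F\subseteq B\cap(b,c)$. Put
$$Q=\PP^F\upr(D_b\cap c),\qquad K=H^F\upr(D_b\cap c).$$
Then $Q\subseteq i_F(S)$, $Q\in i_F(N_G)$ for every $G$, and $K$ is generic
over $i_F(V^c)$. Since $b\lhd c$, we have $D_b\setminus c\subseteq D$. So
(\ref{coh}) for $b$ and $F\cup G$ gives $E_b\in i_F(N_G)[K]$. Choose a $Q$-name
$\dot y_G\in i_F(N_G)$ for $E_b$.

The sequence of these names is in $i_F(V^c)$ by $\theta$-closure. So one
condition $q\in K$ forces that they are all equal. Let
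$$y=\{(q',\xi)\mid q'\le q,\ \xi<\rho_b,\
q'\Vdash\check\xi\in\dot y_\emptyset\}.$$
Any $\dot y_G$ gives the same set, so $y\in i_F(N_G)$ for all $G$. Also $E_b$
is computed from $y$ and $K$.

By (\ref{rep}), $y=i_F(f_{b,F})(s)$, where $s$ is a finite tuple of ordinals
and $f_{b,F}\in V^c$ has a domain of size less than $\kappa_c$. By \L o\'s's
theorem we may assume that every value of $f_{b,F}$ is a subset of
$S\times\rho_c^-$ which belongs to all the $N_G$. By closure, the sequence
$\vec f$ of all the functions $f_{b,F}$ belongs to every $N_G$.

\medskip\noindent
{\bf Step 2.} \emph{A model in which $\kappa_c$ is strong.}

Let $A$ be any set of ordinals which belongs to every $N_G$. By Lemmas
\ref{internal} and \ref{finite}(c), each $M_G$ has a correct witness for
$k_{G,D}$ and $A$ whose poset is $\kappa_c^+$-closed and forces that the
embedding fixes all ordinals $\le\kappa_c$. Let $\WW\in V$ be the set of all
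witnesses with these two properties in a sufficiently large $V_\chi$. Lemma
\ref{generic}(b) shows that $M_D[A]$ is a generic extension of $M_D$ by a
$\kappa_c^+$-weakly closed forcing of Prikry type. By minimality,
$M_D[A]\subseteq N_G$ for all $G$.

First take $A=R_D$, using Lemma \ref{tail}. By Lemma \ref{closure}, $M_D[R_D]$
is $\kappa_c$-closed, so it contains $S$. An enumeration of $S$ in this model
lets us code $\vec f$ by a set of ordinals which belongs to every $N_G$. Now
let $A$ code both this set and $R_D$, and put $N=M_D[A]$.

Then $N$ is $\kappa_c$-closed, $\vec f\in N$, and $N\subseteq N_G$ for all $G$.
Lemma \ref{prep}(a) holds in $M_D$ for $j_D(\kappa_c)=\kappa_c$. So $\kappa_c$
is strong in $N$.

\medskip\noindent
{\bf Step 3.} \emph{The extender.}

The set $S$, and the set of $\kappa_c$-sequences from any $\xi<\rho_c$, have
size less than $\rho_c$ in $V[H]$, and hence in $N$. So $N$ has a map $u$ from
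$\rho_c$ onto a transitive set which contains $\vec f$ and all the
$\kappa_c$-sequences from $\rho_c$.

In $N$, take $i:N\to N'$ with critical point $\kappa_c$ and
$u\in i(V_{\kappa_c})$. Then $u=i(\pi)(p)$ for an enumeration $\pi$ of
$V_{\kappa_c}$ and some $p<i(\kappa_c)$. The set
$$\{i(g)(p,a)\mid g\in N,\ \dom g=\kappa_c\times\kappa_c,\ a<\rho_c\}$$
is an elementary submodel of $N'$. It contains $u$ and includes $\rho_c$ and
the range of $u$, so its transitive collapse does not move them. Let $p_c$ be
the collapse of $p$, and let $E_c\in N$ be the extender with seeds
$\{p_c\}\times\rho_c$ derived from the collapsed embedding.

The models $N$ and $V^{c+1}$ have the same $\kappa_c$-sequences of ordinals.
Hence the ultrapower of $V^{c+1}$ by $E_c$ is well-founded, and
$u\in i_c(V_{\kappa_c})$. In particular $\rho_c<i_c(\kappa_c)$ and
$\vec f\in i_c(V_{\kappa_c})$. The ultrapower contains every
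$\kappa_c$-sequence of seeds, so it is $\kappa_c$-closed. Thus $E_c$ is
suitable.

\medskip\noindent
{\bf Step 4.} \emph{Coherence.}

Condition (\ref{coh}) for $c$ holds because $E_c\in N\subseteq N_G$. The
remaining new instances concern $b\in B\cap c$ and sets $F'=F\cup\{c\}\cup G$,
with $F$ as in Step 1. Since $V_{\kappa_c}\subseteq M_G$, we have
$$f_{b,F}\in i_c(V_{\kappa_c})\subseteq i_c(M_G).$$
Therefore $y=i_F(f_{b,F})(s)\in i_F(i_c(M_G))=M_{F'}$. Also
$K=H^{F'}\upr(D_b\cap c)$. Hence $E_b\in M_{F'}[H^{F'}\upr D_b]$.
\end{proof}

\section{Computing the pseudopowers}

Fix extenders as in Lemma \ref{exist}, and take $D=\Omega$. Write
$j=j_\Omega$, $M=M_\Omega$ and $A=R_\Omega$. For $\alpha<\Omega$, recall that
$j_\alpha$ is the limit embedding for the set of coordinates below $\alpha$.

\begin{lemma}\label{cc}
The model $W=M[A]$ is a $j(\mu^{++})$-c.c.\ generic extension of $M$. For all
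$\alpha,d<\Omega$, the ordinal $j_\alpha(\rho_d)$ is a regular cardinal in $W$.
\end{lemma}

\begin{proof}
By Lemmas \ref{internal} and \ref{tail}, each $M_F$ has a correct witness $w_F$
with poset $\PP^F$. Represent $w_F$ as in (\ref{rep}) by a function $g_F\in V$.
By Lemma \ref{finite}(a), we may assume that all values of $g_F$ are witnesses
with $\mu^{++}$-c.c.\ posets. The union $\WW$ of the ranges of the $g_F$ is in
$V$, by $\theta$-closure, and has size at most $\mu$. Lemma \ref{generic}(a)
gives the first assertion.

Fix $\alpha<\Omega$, and repeat the argument for the system of the models
$i_F(V^\alpha)$ with $F\subseteq\alpha$. By Lemma \ref{finite}(b), $M_F[H^F]$
is an $i_F(\kappa_\alpha)$-c.c.\ extension of $i_F(V^\alpha)$. It contains $A$
and defines the limit map. This time the functions $g_F$ are in $V^\alpha$, and
$$|\WW|\le\theta+\sup_{b<\alpha}\kappa_b<\kappa_\alpha .$$
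So $j_\alpha(V^\alpha)[A]$ is a $j_\alpha(\kappa_\alpha)$-c.c.\ extension of
$j_\alpha(V^\alpha)$, and $j_\alpha(\rho_d)$ is regular in it. This model
includes $M=j_\alpha(M_{[\alpha,\Omega)})$ and contains $A$. Hence it includes
$W$.
\end{proof}

Put $\mu^*=j(\mu)=\sup_cj(\kappa_c)$. For $d<\Omega$ and $\ell<\sigma$ let
$$\lambda^d_\ell=j_{\theta\cdot\ell}(\rho_d).$$

\begin{lemma}\label{scale}
In $W$, the $\lambda^d_\ell$ are distinct regular cardinals. For each $d$, the
sequence $\langle\lambda^d_\ell\mid\ell<\sigma\rangle$ is increasing and
cofinal in $\mu^*$, and $\prod_{\ell<\sigma}\lambda_\ell^d$ has true cofinality
$j(\rho_d)$ modulo the bounded subsets of $\sigma$.
\end{lemma}

\begin{proof}
Regularity is given by Lemma \ref{cc}. If $b<\theta\cdot\ell$, then
$j(\kappa_b)=j_{\theta\cdot\ell}(\kappa_b)<\lambda^d_\ell$. Fewer than $\theta$
coordinates are $\lhd$-below $d$. So there is
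$c\in[\theta\cdot\ell,\theta\cdot(\ell+1))$ with $\rho_c\ge\rho_d$, and then
$$\lambda^d_\ell\le j_c(\rho_c)<j_c(i_c(\kappa_c))=j(\kappa_c)
<\lambda^{d'}_{\ell+1}\qquad\text{for every }d'.$$
This proves the assertions on order and distinctness.

For $\xi<j(\rho_d)$ define $f_\xi(\ell)=r^d_{\theta\cdot\ell}(\xi)$. The
sequence of these functions is in $W$. Let $e_\ell$ be the map
$e_{\theta\cdot\ell,\Omega}:\lambda^d_\ell\to j(\rho_d)$ of Section 3. Every
$\xi$ is in the range of $e_\ell$ for all large $\ell$, and then
$f_\xi(\ell)=e_\ell^{-1}(\xi)$. So the sequence is increasing modulo bounded
sets.

Let $g\in\prod_\ell\lambda^d_\ell$. In $V[H]$, the cofinality of $j(\rho_d)$ is
$\rho_d>\sigma$, by Lemma \ref{size}. Choose $\xi<j(\rho_d)$ above all the
$e_\ell(g(\ell))$. Then $g(\ell)<f_\xi(\ell)$ for all large $\ell$. So the
sequence is cofinal. Its length is regular in $W$ by the chain condition.
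\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{scale}, $\mu^*$ is a cardinal of cofinality $\sigma$ in $W$, and
there
$$\pp(\mu^*)\ge\sup_dj(\rho_d)=j(\rho).$$
The models $M$ and $W$ have the same cardinals from $j(\mu^{++})$ on. So in $W$
the cardinal $j(\rho)$ is $(\mu^*)^{+\theta}$, and its next two successors are
$j(\rho^+)$ and $j(\rho^{++})$.

For the upper bounds we count in $V[H]$. There $|\mu^*|\le\rho$ by Lemma
\ref{size}. Also $\rho^\tau=\rho$ for $\tau<\theta$ and $\rho^\theta=\rho^+$,
since $V[H]$ has the same $\theta$-sequences as $V$ and the same cardinals from
$\mu^{++}$ on. Therefore, as ordinals,
$$((\mu^*)^\tau)^W<\rho^+\le j(\rho^+)\quad(\tau<\theta),\qquad
((\mu^*)^\theta)^W<\rho^{++}\le j(\rho^{++}).$$
So in $W$ we have $(\mu^*)^\tau\le j(\rho)$ for $\tau<\theta$, and
$(\mu^*)^\theta\le j(\rho)^+$.

It remains to show that $\pp_\theta(\mu^*)>j(\rho)$. Work in $W$. Let
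$\mathfrak a=\{\lambda^d_\ell\mid d<\Omega,\ \ell<\sigma\}$, a set of size
$\theta$. Let $J$ consist of the sets $Y\subseteq\mathfrak a$ such that
$\{\ell\mid\lambda_\ell^d\in Y\}$ is bounded in $\sigma$ whenever $\rk(d)$ is
large enough. It is a proper ideal containing all the bounded subsets of
$\mathfrak a$.

Any family of fewer than $j(\rho)$ functions in $\prod\mathfrak a$ has a strict
upper bound modulo $J$. To get one, apply Lemma \ref{scale} separately for each
$d$ such that $j(\rho_d)$ exceeds the size of the family. As $j(\rho)$ is
singular, families of size $j(\rho)$ are bounded as well. So
$\cf(\prod\mathfrak a/U)>j(\rho)$ for every ultrafilter $U$ disjoint from $J$.

Thus $W$ satisfies the conclusion of the theorem for $\mu^*$. It is a generic
extension of $M$, and both have the same subsets of $\theta$ as $V$. The map
$j:V\to M$ is elementary and fixes $\sigma$ and $\theta$. Hence $V$ has a
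generic extension as required.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $\sigma=\omega$ and $\theta=\omega_1$, and work in $W$. Only the last
inequality needs an argument. Let $\mathcal C$ be cofinal in
$[\mu^*]^{<\mu^*}$. For $x\in\mathcal C$ and $\lambda\in\mathfrak a$, put
$g_x(\lambda)=\sup(x\cap\lambda)$ if $\lambda>|x|$, and $g_x(\lambda)=0$
otherwise. The range of any $g\in\prod\mathfrak a$ is included in some
$x\in\mathcal C$, and then $g\le g_x$ outside a bounded set. So the functions
$g_x$ are cofinal in $\prod\mathfrak a/J$. By the preceding proof,
$|\mathcal C|>j(\rho)=(\mu^*)^{\aleph_0}$.
\end{proof}

\begin{thebibliography}{Gi-Sh}
\bibitem[BHU]{BHU} O. Ben-Neria, Y. Hayut and S. Unger, Stationary reflection
and the failure of the SCH, J. Symbolic Logic 89 (2024); arXiv:1908.11145.
\bibitem[Bu]{Bu} L. Bukovsk\'y, Characterization of generic extensions of
models of set theory, Fund. Math. 83 (1973), 35--46.
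\bibitem[Ei]{Ei} T. Eisworth, The pseudopower dichotomy, J. Symbolic Logic 88
(2023).
\bibitem[Gi1]{Gi1} M. Gitik, Blowing up the power of a singular cardinal of
uncountable cofinality, J. Symbolic Logic 84 (2019).
\bibitem[Gi2]{Gi2} M. Gitik, Extender-based forcings with overlapping extenders
and negations of the Shelah Weak Hypothesis, J. Math. Logic 20 (2020).
\bibitem[Gi3]{Gi3} M. Gitik, Prikry-type forcings, in: Handbook of Set Theory,
Springer, 2010.
\bibitem[Gi-Sh]{GiSh} M. Gitik and S. Shelah, On certain indestructibility of
strong cardinals and a question of Hajnal, Arch. Math. Logic 28 (1989), 35--42.
\bibitem[Ha]{Ha} Y. Hayut, Prikry type forcings and the Bukovsk\'y--Dehornoy
phenomena, arXiv:2308.05553.
\bibitem[Me]{Me} C. Merimovich, Prikry on extenders, revisited, Israel J. Math.
160 (2007); arXiv:math/0305269.
\bibitem[Sh]{Sh} S. Shelah, Cardinal Arithmetic, Oxford Logic Guides 29, Oxford
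University Press, 1994.
\end{thebibliography}

\end{document}
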